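\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}

\title{Regular normal forms for metabelian groups,\\
linear groups and Houghton's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study regular normal forms, also called rational cross-sections, in
solvable groups and in Houghton's groups. We show that every finitely
generated metabelian group has a regular normal form, and so is Markov.
This settles the case of derived length two of a question of Ghys and
de la Harpe, whose answer is known to be negative from derived length
three on. The proof applies to all finitely generated
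abelian-by-polycyclic groups. We show that ``abelian'' cannot be weakened
to ``nilpotent of class two'', even for linear groups: there is a
three-generator group of upper triangular $3\times3$ real matrices with
no regular normal form. We also show that Houghton's group $H_n$, unlike
$H_2$, has a regular normal form for every $n\geq 3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this article we consider which solvable groups can be enumerated,
without repetition, by a finite state automaton. A {\em regular normal
form} for a group $G$ is a regular language which contains exactly one
word for each element of $G$. The words are not required to be geodesic.
These languages were studied by Gilman \cite{Gilman} under the name of
rational cross-sections. A group with a prefix-closed regular normal form
over some finite generating set is called {\em Markov}, following Gromov
\cite{Gromov} and Ghys and de la Harpe \cite{GH}.

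We prove the following results.

\begin{itemize}
\item Every finitely generated metabelian group is Markov. More
generally, so is every finitely generated group which has an abelian
normal subgroup with virtually polycyclic quotient
(Theorem~\ref{thm:main}).
\item There is a three-generator subgroup of $\GL_3(\R)$, an extension of
a nilpotent group of class two by $\Z$, which has no regular normal form
(Theorem~\ref{thm:linear}).
\item Houghton's group $H_n$ is Markov for every $n\geq3$
(Theorem~\ref{thm:houghton}).
\end{itemize}

Ghys and de la Harpe \cite{GH} asked whether every finitely generated
solvable group is Markov; see the account by Bodart \cite{Bodart}. A
recursively presented group with a regular normal form has solvable word
problem, so Kharlampovich's group \cite{Kh} is a counterexample of derived
length three. Bodart \cite{Bodart} found counterexamples of derived length
three with solvable word problem, such as $\Z_2\wr(\Z_2\wr\Z)$. Finitely
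generated abelian groups are Markov, and so derived length two is the
case which remains.

Several families of solvable groups were already known to have regular
normal forms. Closure under extensions \cite{Gilman} gives the polycyclic
groups. Groves and Smith \cite{GS} gave finite complete rewriting systems
for constructible solvable groups. Hermiller and Mart\'{\i}nez-P\'erez
\cite{HMP} treated certain HNN extensions, including Baumslag's finitely
presented metabelian group. Bodart \cite{Bodart} treated wreath products
over groups with a suitable rational left order. A general metabelian
group need not be finitely presented, need not be an ascending HNN
extension of a finitely generated group, and need not split over its
derived subgroup. Our construction needs none of these properties. It
uses only Hall's theorem that the group ring of a polycyclic group is
noetherian.

As far as we know, the group in Theorem~\ref{thm:linear} is the first
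finitely generated linear group shown to have no regular normal form. The
proof builds on Bodart's argument that Houghton's group $H_2$ has none.
Theorem~\ref{thm:houghton} shows that $H_2$ is the only finitely generated
Houghton group with this defect.

\section{Languages, normal forms and cosets}\label{sec:defn}

An {\em alphabet} for a group $G$ is a finite set $X$ with a map $X\to G$.
The map extends to the set $X^*$ of words, and we write $\overline w$ for
the value of a word $w$, dropping the bar when no confusion can result. We
write $\epsilon$ for the empty word and $L^+$ for $LL^*$. Regular languages
are closed under union, difference, concatenation, star and homomorphic
images; see Sipser \cite{Sipser}.

Our induction needs normal forms for cosets as well as for elements.

\begin{defn}[Regular normal form]
Let $H\leq G$ and let $S\subseteq G$ be a union of left cosets of $H$. A
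{\em regular normal form} for $S/H$ is a regular language $L$ over an
alphabet for $G$ such that $w\mapsto\overline wH$ is a bijection from $L$
to $S/H$. We call $H$ {\em coregular} in $G$ if $G/H$ has a regular normal
form.
\end{defn}

Thus $G$ has a regular normal form when the trivial subgroup is coregular.
The choice of alphabet does not matter. Given any finite set which
generates $G$ as a monoid, we may replace each letter by a word in that
set. The substitution is injective on $L$, because the words of $L$ have
distinct values.

\begin{lem}[Closure properties]\label{lem:closure}
Let $P\leq H\leq G$.
\begin{enumerate}
\item If $H$ is coregular in $G$ and $P$ is coregular in $H$, then both
$G/P$ and $(G\smallsetminus H)/P$ have regular normal forms.
\item If $P$ is normal in $G$, then $H$ is coregular in $G$ if and only if
$H/P$ is coregular in $G/P$.
\item If $H$ has finite index in $G$, or if $G$ is finitely generated
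abelian, then $H$ is coregular in $G$.
\end{enumerate}
\end{lem}

\textit{Proof}:
Let $L$ and $L'$ be regular normal forms for $G/H$ and $H/P$. The map
$(w,w')\mapsto\overline{ww'}P$ is a bijection from $L\times L'$ to $G/P$,
so $LL'$ is a regular normal form for $G/P$. If $w_0\in L$ represents the
coset $H$, then $(L\smallsetminus\{w_0\})L'$ is one for
$(G\smallsetminus H)/P$. For (2), we project or lift the letters. Finite
languages are regular, which gives the first half of (3). The group
$\Z=\langle t\rangle$ has the normal form $t^*\cup(t^{-1})^*$, and the
second half follows by applying (1) and (2) to a chain of subgroups from
$H$ to $G$ with cyclic factors.
\hfill$\Box$

The next lemma goes back to Gilman \cite{Gilman}. We include a proof, and
afterwards we need not keep track of prefixes.

\begin{lem}\label{lem:markov}
A group with a regular normal form is Markov.
\end{lem}

\textit{Proof}:
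Take a deterministic automaton for the normal form $L$, with start state
$q_0$, and discard the states from which no word is accepted. For each
state $q$ fix a shortest word $s_q$ accepted from $q$. Any other word
accepted from $q$ is not a prefix of $s_q$, so it has a shortest prefix
$p$ which is not a prefix of $s_q$. For each $q$ there are finitely many
such words $p$.

We build a new automaton on the same states, all of them accepting. For
each such $p$, leading from $q$ to $q'$, it has an edge from $q$ to $q'$
labelled by a new letter with value
$\overline{s_q}^{\,-1}\,\overline p\,\overline{s_{q'}}$. Removing the
prefixes $p$ one after another gives a bijection between $L$ and the paths
from $q_0$ in the new automaton. The path which corresponds to $w$ has
value $\overline{s_{q_0}}^{\,-1}\,\overline w$. So the new language is a
prefix-closed regular normal form.
\hfill$\Box$

\section{Normal forms for groups which map onto $\Z$}\label{sec:cyclic}

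Let $G=K\rtimes\langle t\rangle$ with $t$ of infinite order, and let $C$ be
a subgroup of $K$. We write
\[
C_i=t^iCt^{-i},\qquad K_{\leq j}=\langle C_i : i\leq j\rangle,\qquad
K_{\geq j}=\langle C_i : i\geq j\rangle .
\]
It helps to picture $t$ as moving a cursor along $\Z$. A letter from $C$,
read while the cursor is at position $i$, contributes an element of $C_i$.

\begin{defn}[Window]
The subgroup $C$ is a {\em window} for $G$ if
\begin{itemize}
\item[(a)] the subgroups $C_i$, for $i\in\Z$, generate $K$,
\item[(b)] $K_{\leq0}=C\,K_{\leq-1}$, and
\item[(c)] $K_{\leq0}\cap K_{\geq0}=C$.
\end{itemize}
\end{defn}

In the lamplighter group $\Z_2\wr\Z$, the lamp at the origin is a window.
For an example in which the $C_i$ overlap, let $K=\Z[\frac16]$, let $t$ act
as multiplication by $\frac32$, and take $C=\Z$. Then
$K_{\geq0}=\Z[\frac12]$, $K_{\leq0}=\Z[\frac13]$ and
$K_{\leq-1}=2\Z[\frac13]$, so $C$ is a window. In this example the
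construction below writes an element of $K$ as
\[
d_a\left(\tfrac32\right)^a+d_{a-1}\left(\tfrac32\right)^{a-1}+\dots+
d_{b+1}\left(\tfrac32\right)^{b+1}+e\left(\tfrac32\right)^b,
\]
with digits $d_j\in\{0,1\}$ and a remainder $e\in\Z$.

In general the cursor moves to the right, and then sweeps to the left
writing one digit at each position. An automaton cannot tell where the
cursor is, so the sweep cannot end at a prescribed position. Instead it
ends as soon as the remainder fits in the window. Condition (c) ensures
that this happens, and that the first time it happens can be recognized
from the remainder alone.

\begin{prop}\label{prop:window}
Let $C$ be a window for $G=K\rtimes\langle t\rangle$, and let $P\leq C$ be
normalized by $t$. Suppose that $C\cap C_{-1}$ and $C\cap C_1$ are
coregular in $C$, and that $P$ is coregular in $C\cap C_1$. Then
$P\langle t\rangle$ is coregular in $G$.
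\end{prop}

\textit{Proof}:
Note that $P$ lies in every $C_i$. Since $C_j\leq K_{\geq j-1}$, condition
(c) gives
\begin{equation}\label{eq:meet}
C_j\cap K_{\leq j-1}=C_j\cap C_{j-1}\qquad\mbox{for all } j.
\end{equation}
Let $D$ be a regular normal form for $C/(C\cap C_{-1})$. By (b) and
\eqref{eq:meet}, it is also one for $K_{\leq0}/K_{\leq-1}$. Let $D'$ be $D$
with the word for the trivial coset removed. By Lemma~\ref{lem:closure}
there are regular normal forms $E$ for $C/P$ and $E'$ for
$(C\smallsetminus C_1)/P$. With new letters $t$ and $t^{-1}$, we define
\[
L=\bigl(D\cup t^+D'\bigr)\;t^{-1}\;\bigl(E\cup(Dt^{-1})^+E'\bigr).
\]
This regular language consists of the words
\begin{equation}\label{eq:word}
w=t^a\,d_a\,t^{-1}\,d_{a-1}\,t^{-1}\cdots d_{b+1}\,t^{-1}\,e
\end{equation}
with $a\geq0$, $b\leq a-1$ and $d_j\in D$, such that
\begin{itemize}
\item $d_a\in D'$ if $a>0$, and
\item $e\in E$ if $b=a-1$, while $e\in E'$ if $b<a-1$.
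\end{itemize}
Writing $g^{(j)}=t^jgt^{-j}$, the value of $w$ is $kt^b$, where
\begin{equation}\label{eq:value}
k=d_a^{(a)}\,d_{a-1}^{(a-1)}\cdots d_{b+1}^{(b+1)}\,e^{(b)}\in K.
\end{equation}
The map $kP\mapsto kP\langle t\rangle$ is a bijection from $K/P$ to
$G/P\langle t\rangle$. So we must show that each coset in $K/P$ arises from
exactly one word of $L$.

We first attach a canonical expansion to each $k\in K$. Let $a(k)$ be the
least $a\geq0$ with $k\in K_{\leq a}$, which exists by (a). Put
$r_{a(k)}=k$. Given $r_j\in K_{\leq j}$, there is a unique $d_j\in D$ such
that
\[
r_j=d_j^{(j)}\,r_{j-1}\qquad\mbox{with } r_{j-1}\in K_{\leq j-1}.
\]
This defines digits $d_j$ and remainders $r_j$ for all $j\leq a(k)$.

Call $j$ {\em terminal} if $r_j\in C_j$. For all sufficiently small $j$ we
have $k\in K_{\geq j}$. The remainder $r_j$ is a product of $k$ and
elements of subgroups $C_i$ with $i>j$, so for these $j$ it lies in
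$K_{\geq j}\cap K_{\leq j}=C_j$. Thus terminal positions exist. Since
$d_j^{(j)}\in C_j$, we also have
\begin{equation}\label{eq:terminal}
j\mbox{ is terminal}\iff r_{j-1}\in C_j .
\end{equation}
If $j$ is terminal, then \eqref{eq:terminal} and \eqref{eq:meet} give
$r_{j-1}\in C_{j-1}$. So every position to the left of a terminal position
is terminal. Let $b(k)$ be the largest terminal position less than $a(k)$.
The integers $a(k)$ and $b(k)$, the digits $d_j$, and the cosets $r_jP$
depend only on $kP$, because $P$ lies in every $C_i$.

Put $a=a(k)$ and $b=b(k)$. If $a>0$, then $k\notin K_{\leq a-1}$, so
$d_a\in D'$. If $b<a-1$, then $b+1$ is not terminal, so
$r_b\in C_b\smallsetminus C_{b+1}$ by \eqref{eq:terminal}. We may therefore
choose $e$, in $E$ or in $E'$ as required, to represent $t^{-b}r_bt^bP$.
The word \eqref{eq:word} then lies in $L$ and gives the coset $kP$.

Conversely, take any word \eqref{eq:word} in $L$, and define $k$ by
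\eqref{eq:value}. The product of the factors after $d_j^{(j)}$ in
\eqref{eq:value} lies in $K_{\leq j-1}$. With the condition on $d_a$, this
shows that $a=a(k)$, that the $d_j$ are the canonical digits of $k$, and
that $r_b=e^{(b)}$. In particular $b$ is terminal. If $b<a-1$, then
$e\in E'$, so $b+1$ is not terminal by \eqref{eq:terminal}, and no larger
position is terminal either. Hence $b=b(k)$ in both cases. Finally $e$ is
determined by $r_bP$. So the word is determined by $kP$.
\hfill$\Box$

\section{Normal forms for metabelian groups}\label{sec:metabelian}

A group is {\em poly-$\Z$} if it has a finite subnormal series with
infinite cyclic factors. The number of factors is its {\em Hirsch length}.
Every virtually polycyclic group is finitely presented and has a poly-$\Z$
subgroup of finite index; see Segal \cite{Segal}. We use two results of
Hall.

\begin{lem}[\cite{Hall}]\label{lem:hall}
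Let $N$ be a polycyclic group.
\begin{enumerate}
\item Every finitely generated $\Z N$-module is noetherian.
\item If a group $S$ has an abelian normal subgroup $B$ with $S/B\cong N$,
then $S$ is finitely generated if and only if $B$ is finitely generated as
a $\Z N$-module.
\end{enumerate}
\end{lem}

A subgroup $S$ of a group $K$ is a {\em supplement} to a normal subgroup $A$
if $AS=K$. In that case every subgroup $S'\geq S$ satisfies
\begin{equation}\label{eq:modular}
S'=(A\cap S')\,S .
\end{equation}
If $A$ is abelian, then $A\cap S$ is normalized by both $A$ and $S$, and so
is normal in $K$.

\subsection{Finding a window}

The subgroups used below are the ones used by Bieri and Strebel \cite{BS}
to split a finitely presented group as an HNN extension. Our groups need
not be finitely presented, and we use an ascending chain argument, as in
the Hilbert basis theorem, in place of a bound on the lengths of relators.

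\begin{lem}\label{lem:exists}
Let $G=K\rtimes\langle t\rangle$ be finitely generated, and let $A\leq K$ be
an abelian normal subgroup of $G$ such that $N=K/A$ is polycyclic. Then
every finitely generated subgroup of $K$ is contained in a window $C$ such
that $C$, $C\cap C_{-1}$ and $C\cap C_1$ are finitely generated supplements
to $A$ in $K$.
\end{lem}

\textit{Proof}:
The group $G$ is generated by $t$ and finitely many elements of $K$, and
$N$ is finitely generated. So we can enlarge the given subgroup to a
finitely generated supplement $S$ to $A$ in $K$ whose conjugates
$S_i=t^iSt^{-i}$ generate $K$. Put
\[
B_i=A\cap\langle S_i,S_{i+1}\rangle=t^iB_0t^{-i}.
\]
Each $B_i$ is normal in $K$, and is a noetherian $\Z N$-module by
Lemma~\ref{lem:hall}. By \eqref{eq:modular} we have
$\langle S_i,S_{i+1}\rangle=B_iS_i=B_iS_{i+1}$.

For a nonempty interval $I$ of integers, finite or infinite, let $B_I$ be
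the product of the $B_i$ with $i\in I$. Let $S_I$ be generated by the $S_i$
and $S_{i+1}$ with $i\in I$. The subgroup $B_IS_j$ is the same for all
$j\in I\cup(I+1)$, and $A\cap S_j\leq B_I$ for these $j$. Therefore
\begin{equation}\label{eq:interval}
S_I=B_IS_j\quad\mbox{for } j\in I\cup(I+1),\qquad\mbox{and}\qquad
A\cap S_I=B_I .
\end{equation}

The submodules $B_0\cap B_{[1,n]}$ of $B_0$ increase with $n$, so they are
constant from some $n=m\geq1$ on. Conjugating by $t^c$, we obtain
\begin{equation}\label{eq:stable}
B_c\cap B_{[c+1,\infty)}\leq B_{[c+1,c+m]}\qquad\mbox{for all } c .
\end{equation}
We claim that
\begin{equation}\label{eq:core}
B_{(-\infty,m]}\cap B_{[0,\infty)}=B_{[0,m]} .
\end{equation}
Let $v$ lie in the left side, and suppose that $v\in B_{[c,m]}$ with $c<0$.
Write $v=v_cv'$ with $v_c\in B_c$ and $v'\in B_{[c+1,m]}$. Both $v$ and $v'$
lie in $B_{[c+1,\infty)}$, so $v_c$ does too. By \eqref{eq:stable},
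$v_c\in B_{[c+1,c+m]}$, and hence $v\in B_{[c+1,m]}$. Repeating this step
proves \eqref{eq:core}.

Now let $C=S_{[0,m]}$. Then $K_{\leq j}=S_{(-\infty,j+m]}$ and
$K_{\geq j}=S_{[j,\infty)}$. Condition (a) holds since $S\leq C$. By
\eqref{eq:interval},
\[
K_{\leq0}=B_{(-\infty,m]}S_0=B_{[0,m]}\,B_{(-\infty,m-1]}S_0
\subseteq C\,K_{\leq-1},
\]
which gives (b). The subgroup $K_{\leq0}\cap K_{\geq0}$ contains $S_0$, and
by \eqref{eq:interval} and \eqref{eq:core} it meets $A$ in $B_{[0,m]}$. By
\eqref{eq:modular} it equals $B_{[0,m]}S_0=C$, which gives (c).

Finally, $C\cap C_{-1}$ contains $S_0$ and $C\cap C_1$ contains $S_1$, so
both are supplements to $A$. They meet $A$ in submodules of the noetherian
module $B_{[0,m]}$, so they are finitely generated by
Lemma~\ref{lem:hall}.
\hfill$\Box$

\subsection{Induction on the Hirsch length}

\begin{prop}\label{prop:induction}
Let $G$ be a finitely generated group with an abelian normal subgroup $A$
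such that $G/A$ is poly-$\Z$. Then the trivial subgroup, and every
supplement to $A$, are coregular in $G$.
\end{prop}

\textit{Proof}:
We use induction on the Hirsch length $h$ of $G/A$. If $h=0$, then $G$ is
abelian and Lemma~\ref{lem:closure} applies. Suppose that $h>0$. There is a
normal subgroup $K\geq A$ of $G$ such that $G/K\cong\Z$ and $N=K/A$ is
poly-$\Z$ of Hirsch length $h-1$. We choose an element $t$ generating $G$
modulo $K$, and a subgroup $P\leq K$, as follows.

\begin{itemize}
\item To treat the trivial subgroup, we take any such $t$, and $P=1$.
\item To treat a supplement $H$, we first factor out the normal subgroup
$A\cap H$, using Lemma~\ref{lem:closure}. So we may assume that
$A\cap H=1$. We choose $t$ in $H$, and put $P=H\cap K$. Then $P\cong N$ is
a supplement to $A$ in $K$, and $H=P\langle t\rangle$.
\end{itemize}

In both cases $P$ is finitely generated and is normalized by $t$. Let
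$C\geq P$ be a window given by Lemma~\ref{lem:exists}. Each of the finitely
generated groups $C$ and $C\cap C_1$ meets $A$ in an abelian normal
subgroup with quotient $N$, so the inductive hypothesis applies to both.
The subgroups $C\cap C_{-1}$ and $C\cap C_1$ are supplements to $A\cap C$
in $C$, and hence are coregular in $C$. The subgroup $P$ is either trivial
or a supplement to $A\cap C\cap C_1$ in $C\cap C_1$, and hence is coregular
in $C\cap C_1$.

By Proposition~\ref{prop:window}, $P\langle t\rangle$ is coregular in $G$.
In the second case this subgroup is $H$. In the first case it is
$\langle t\rangle\cong\Z$, and Lemma~\ref{lem:closure} shows that the
trivial subgroup is coregular in $G$.
\hfill$\Box$

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group with an abelian normal subgroup $A$
such that $G/A$ is virtually polycyclic. Then $G$ has a regular normal
form, and is Markov.
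\end{thm}

\textit{Proof}:
Let $G_0$ be the preimage in $G$ of a poly-$\Z$ subgroup of finite index in
$G/A$. Then $G_0$ is finitely generated, and it has a regular normal form
by Proposition~\ref{prop:induction}. The theorem follows from
Lemmas~\ref{lem:closure} and~\ref{lem:markov}.
\hfill$\Box$

Taking $A$ to be the derived subgroup, we obtain the answer to the question
of Ghys and de la Harpe in derived length two.

\begin{cor}\label{cor:metabelian}
Every finitely generated metabelian group is Markov.
\end{cor}

By the Lie--Kolchin--Mal'cev theorem \cite{Wehrfritz}, a solvable linear
group has a subgroup of finite index which is triangularizable over the
algebraic closure of the field. Triangular $2\times2$ groups are
metabelian, so Lemma~\ref{lem:closure} also gives the following.

\begin{cor}\label{cor:gl2}
Every finitely generated solvable subgroup of $\GL_2$ over a field is
Markov.
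\end{cor}

\section{A linear group with no regular normal form}\label{sec:linear}

We now show that Corollary~\ref{cor:gl2} fails in dimension three, and that
Theorem~\ref{thm:main} fails when $A$ is nilpotent of class two. Let $x$ and
$y$ be algebraically independent real numbers, and let
$\Gamma\leq\GL_3(\R)$ be generated by
\[
t=\begin{pmatrix}x&0&0\\0&1&0\\0&0&y^{-1}\end{pmatrix},\qquad
u=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1&0&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
The exponent sum of $t$ defines a homomorphism $\chi:\Gamma\to\Z$, since it
can be read from the $(1,1)$ entry. Its kernel consists of unitriangular
matrices, and so is torsion-free and nilpotent of class two.

Let $w$ be a word in $t^{\pm1},u^{\pm1},v^{\pm1}$ with $\chi(w)=0$. The {\em
height} of a letter of $w$ is the value of $\chi$ on the prefix before it.
Writing $E_{kl}$ for the matrix units, we have
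\[
t^iu^{\pm1}t^{-i}=1\pm x^iE_{12},\qquad t^jv^{\pm1}t^{-j}=1\pm y^jE_{23},
\]
and $\overline w$ is the ordered product of these matrices, one for each
$u$-letter of height $i$ and each $v$-letter of height $j$. So the $(1,3)$
entry of $\overline w$ is $\sum c_{ij}x^iy^j$, where $c_{ij}$ counts, with
signs, the pairs consisting of a $u$-letter of height $i$ and a later
$v$-letter of height $j$. By algebraic independence, the integers $c_{ij}$
depend only on $\overline w$.

\begin{lem}\label{lem:rank}
Let $I$ and $J$ be finite sets of integers. Suppose that $w$ is a
concatenation of $r$ pieces, each of which either has no letter of height in
$I$ or has no letter of height in $J$. Then the matrix
$(c_{ij})_{i\in I,\,j\in J}$ has rank at most $r$.
\end{lem}

\textit{Proof}:
Let $\beta_l(j)$ be the signed number of $v$-letters of height $j$ in piece
$l$, and let $\alpha_l(i)$ be the signed number of $u$-letters of height $i$
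in all earlier pieces. For $i\in I$ and $j\in J$, no pair counted by $c_{ij}$
lies within one piece. Hence $c_{ij}=\sum_{l=1}^r\alpha_l(i)\beta_l(j)$.
\hfill$\Box$

To bound the number of pieces we use a version of Bodart's lemma on the
loops of an automaton \cite[Lemma 5.1]{Bodart}. We prove it by exchanging
loops at one state, as in the proof of the Swapping Lemma in \cite{CET}. An
automaton is {\em trim} if every state lies on an accepting path.

\begin{lem}\label{lem:sign}
In a trim deterministic automaton accepting a regular normal form for
$\Gamma$, no strongly connected component contains both a closed path with
$\chi>0$ and a closed path with $\chi<0$.
\end{lem}

\textit{Proof}:
Suppose that some component contains both. By travelling from the first path
to the second, going around it many times and returning, we find closed
paths $p$ and $n$ at a common state with $\chi(p)>0>\chi(n)$. After taking
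powers we may assume that $\chi(p)=-\chi(n)$. Commuting words are powers of a
common word, so $g=pn$ and $h=np$ are distinct words of the same length.

The values of $g$ and $h$ lie in $\ker\chi$, where commutators are central.
So the distinct closed paths $ghhg$ and $hggh$ have the same value.
Inserting them in an accepting path gives two accepted words for one element
of $\Gamma$, a contradiction.
\hfill$\Box$

\begin{thm}\label{thm:linear}
The group $\Gamma$ has no regular normal form.
\end{thm}

\textit{Proof}:
Suppose that it has one. We may assume that the alphabet is
$\{t^{\pm1},u^{\pm1},v^{\pm1}\}$, and that the language is accepted by a trim
deterministic automaton with $s$ states. Put $n=3s+1$, and let
\[
I=\{1,\dots,n\},\qquad J=\{n+s,\dots,2n+s-1\}.
\]
The commutator of $t^iut^{-i}$ and $t^jvt^{-j}$ is $1+x^iy^jE_{13}$. So
$\Gamma$ contains the element
\[
1+\Bigl(\sum_{i=1}^n x^iy^{\,n+s-1+i}\Bigr)E_{13}.
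\]
Let $w$ be its normal form. The matrix $(c_{ij})_{i\in I,\,j\in J}$ for $w$ is
the identity matrix, of rank $n$.

The path accepting $w$ passes through at most $s$ strongly connected
components, joined by at most $s-1$ single letters. Consider a component with
no closed path on which $\chi$ is negative. Any path in it can be reduced to a
path with fewer than $s$ edges by deleting closed subpaths, so it has
$\chi>-s$. Within this component, then, a letter of height in $J$ is never
followed, even later on, by a letter of height in $I$. We cut this part of $w$
just before its first letter of height in $J$, if there is one. This gives at
most two pieces of the kind in Lemma~\ref{lem:rank}.

By Lemma~\ref{lem:sign}, every other component has no closed path on which
$\chi$ is positive, and the same argument applies with $I$ and $J$ exchanged.
Each joining letter forms a piece by itself. So $w$ has fewer than $3s$ pieces,
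and Lemma~\ref{lem:rank} gives $n<3s$, a contradiction.
\hfill$\Box$

The proof works equally well over the field $\mathbb F_p(x,y)$, with the
coefficients $c_{ij}$ taken in $\mathbb F_p$. Combining
Theorems~\ref{thm:main} and~\ref{thm:linear}, we obtain the following.

\begin{cor}
Let $c\geq1$. All finitely generated groups whose derived subgroup is
nilpotent of class at most $c$ are Markov if and only if $c=1$.
\end{cor}

\section{Normal forms for Houghton's groups}\label{sec:houghton}

Houghton's group $H_n$ \cite{Houghton} consists of the permutations of a
disjoint union of $n$ rays, each a copy of $\{1,2,\dots\}$, which act on each
ray as a translation outside a finite set. Bodart \cite{Bodart} showed that
$H_2$ has no regular normal form, by an obstruction of the kind used in
Section~\ref{sec:linear}. We show that a third ray removes this obstruction.

Let $n\geq3$ and $m=n-1$. We write $Y=\{1,\dots,m\}\times\{1,2,\dots\}$ for the
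first $m$ rays, indexed modulo $m$, and $Z=\{z_1,z_2,\dots\}$ for the last ray.
Permutations act on the left. Let $H$ be the pointwise stabilizer of $Z$ in
$H_n$. For $1\leq i\leq m$ we define elements $c_i$ and $s_i$ by
\[
\begin{array}{llll}
c_i: & z_{j+1}\mapsto z_j, & z_1\mapsto(i,1), & (i,j)\mapsto(i,j+1),\\[2pt]
s_i: & (i+1,j+1)\mapsto(i+1,j), & (i+1,1)\mapsto(i,1), & (i,j)\mapsto(i,j+1),
\end{array}
\]
with all other points fixed. For $p=(i,j)\in Y$ let $c_p$ be the word
$s_i^{\,j-1}c_i$. A {\em block} is a product of $m$ such words, so the blocks
form the regular language
\[
B=(s_1^*c_1\cup\dots\cup s_m^*c_m)^m .
\]
The {\em standard block} is $c_1\cdots c_m$, and we denote its value by $\tau$.
Thus $\tau(z_{m+j})=z_j$, $\tau(z_{m+1-i})=(i,1)$ and $\tau(i,j)=(i,j+1)$. It
follows that $\tau H\tau^{-1}$ is the subgroup of $H$ which fixes
$(1,1),\dots,(m,1)$.

We picture a product $f=c_{p_1}\cdots c_{p_l}$ as an arrangement of the points
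of $Y$ in $m$ stacks and a list. Stack $i$ holds $f(i,1),f(i,2),\dots$ from the
top down, and the list is $f(z_l),\dots,f(z_1)$. We always have
$f(z_{l+j})=z_j$. Right multiplication by $c_{(i,j)}$ moves the top $j-1$ points
of stack $i$, one at a time, onto stack $i+1$. It then removes the next point of
stack $i$ and appends it to the list.

\begin{lem}\label{lem:blocks}
The map $(w_1,\dots,w_q)\mapsto w_1\cdots w_q\tau^{-q}$ is a bijection to $H$
from the set of finite sequences of blocks which do not end with the standard
block. The image of a sequence lies in $\tau H\tau^{-1}$ if and only if the
sequence is empty or begins with the standard block.
\end{lem}

\textit{Proof}:
At each step, any point still in the stacks can be appended to the list, by
exactly one choice of $p$. So sequences $(p_1,\dots,p_l)$ correspond bijectively
to lists of $l$ distinct points of $Y$. In particular, distinct sequences of $q$
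blocks have distinct products. Each such product $f$ sends $z_{qm+j}$ to $z_j$,
so $f\tau^{-q}\in H$. Appending a standard block does not change $f\tau^{-q}$.
Padding two sequences to a common length therefore shows that the map is
injective.

Let $h\in H$. Choose $q$ so large that $h$ translates each set $\{(i,j):j>q\}$
onto a tail of ray $i$, and put $l=qm$. Let $Y_0$ be the complement of these
tails in $Y$. It consists of the points $h\tau^q(z_l),\dots,h\tau^q(z_1)$. Let
$f$ be the product of $q$ blocks which has this list. The points of $Y_0$ lie
above the tails in every stack throughout, so the tails are never moved. At the
end, stack $i$ holds exactly the tail of ray $i$. Hence
$f(i,j)=h(i,q+j)=h\tau^q(i,j)$, and so $f=h\tau^q$. Deleting any final standard
blocks proves surjectivity.

For a nonempty sequence with image $h$, the list begins with
$h(1,1),\dots,h(m,1)$. So the first block is standard exactly when $h$ fixes
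$(1,1),\dots,(m,1)$.
\hfill$\Box$

\begin{thm}\label{thm:houghton}
For every $n\geq3$, Houghton's group $H_n$ has a regular normal form, and is
Markov.
\end{thm}

\textit{Proof}:
Let $G$ be the subgroup of index $m$ in $H_n$ consisting of the elements whose
translation on $Z$ is a multiple of $m$. If $g\in H_n$ has translation zero on
$Z$, then $\tau^jg\tau^{-j}\in H$ for all large $j$. So every element of $G$ has
the form $\tau^{-j}h\tau^r$ with $j\geq0$, $h\in H$ and $r\in\Z$. Here $r-j$ is
determined by the translation on $Z$. Since $\tau H\tau^{-1}\leq H$, the
expression becomes unique when we require that $h\notin\tau H\tau^{-1}$ if
$j>0$.

Let $B'$ be $B$ with the standard block removed. With new letters $\tau$ and
$\tau^{-1}$, let $T=\tau^*\cup(\tau^{-1})^*$. By Lemma~\ref{lem:blocks}, the
regular language
\[
\bigl(\{\epsilon\}\cup B^*B'\bigr)\,T\;\;\cup\;\;
(\tau^{-1})^+\bigl(B'\cup B'B^*B'\bigr)\,T
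\]
contains exactly one word for each element of $G$. The theorem now follows from
Lemmas~\ref{lem:closure} and~\ref{lem:markov}.
\hfill$\Box$

\end{document}
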